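\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,times,geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{opq}{Open Problem}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\YglMN}{\mathrm{Y}(\mathfrak{gl}_{m|n})}
\newcommand{\gge}{\geqslant}
\newcommand{\lle}{\leqslant}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\fR}{\mathfrak{R}}
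\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator*{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Poles of Drinfeld currents]{Poles of Drinfeld currents on irreducible representations\\
of super Yangian and quantum affine superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the poles of the Drinfeld currents, together with their orders, on every
finite-dimensional irreducible module of the super Yangian $\YglMN$. The formula is explicit in
the highest weight. It holds for all parity sequences and for infinite-dimensional modules with
rational highest weight. For $\mathrm Y(\gl_m)$ the order of a pole is a last passage time in the
array of roots of the Drinfeld polynomials. The proof rests on a reciprocity law between pairs of
irreducible modules, which is valid for Yangians of all types. The formula extends to the quantum
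affine superalgebra of type A.
\end{abstract}

\section{Introduction}

The Drinfeld currents of a Yangian are formal series, but on a finite-dimensional module they are
expansions of rational functions. Their poles are a basic invariant of the module. For the Yangian
of a simple Lie algebra, Gautam and Wendlandt \cite{GW23} showed that the set of poles on an
irreducible module is a union of translates of the roots of the Drinfeld polynomials. From this
they obtained sufficient conditions for cyclicity and irreducibility of tensor products, and a
classification of the finite-dimensional irreducible modules of the Yangian double. For the super
Yangian $\YglMN$ of \cite{Naz91}, Lu \cite{Lu21} computed the action of the currents on skew
representations and asked for the set of poles on an arbitrary finite-dimensional irreducible
module.

The {\it orders} of the poles carry finer information. They are all at most one exactly when the
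module is {\it tame}, that is, when the Gelfand-Tsetlin algebra acts semisimply (Lemma
\ref{lem:tame}). Tame modules of $\mathrm Y(\gl_m)$ were classified in \cite{NT98}, and families of
tame $\YglMN$-modules were studied in \cite{Lu21,FLZ26}. On a general irreducible module the
Gelfand-Tsetlin algebra has Jordan blocks and the poles are multiple. There is an upper bound for
their orders in terms of the dimensions of the $\ell$-weight spaces, see
\cite[Proposition 3.1]{You15} and \cite[Proposition 3.4]{Lu21}. To our knowledge the orders have not
been determined even for $\mathrm Y(\gl_m)$.

\medskip

In this paper we find both the poles and their orders. Let $\bm\zeta=(\zeta_k(u))$ be the highest
$\ell$-weight of a finite-dimensional irreducible module and put $\eta_j=\zeta_{j+1}/\zeta_j$. To
each node $i$ of the Dynkin diagram we attach a family of finite sets $B$ of boxes, called
$i$-diagrams, and to each of them a product $\eta_B(u)$ of shifts of the $\eta_j$. Our main result,
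Theorem \ref{thm:main}, says that
\begin{quote}
{\it the least common denominator of the matrix coefficients of $x_i^\pm(u)$ is the least common
multiple of the denominators of the functions $\eta_B(u)$.}
\end{quote}
Equivalently, one matches the poles of the $\eta_j$ with their zeros along a partial order, and the
order of a pole of $x_i^\pm(u)$ is the number of poles left over (Corollary \ref{cor:matching}). In
particular, this answers the question of \cite{Lu21}. We also prove that the order is always
attained on an $\ell$-weight (Theorem \ref{thm:weights}). Thus it can be read off from the
$q$-character, and the Jordan blocks never raise it.

For $\mathrm Y(\gl_m)$ and Drinfeld polynomials $P_1,\dots,P_{m-1}$, the denominator of $x_i^\pm(u)$
becomes
\begin{equation}\label{eq:even}
D_i(u)=\lcm_{\beta}\ \prod_{j=1}^{m-1}P_j(u+1+\beta_j),
\end{equation}
where $\beta$ runs over the integer sequences with $\beta_1=i-1$, $\beta_{m-1}=0$ and
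$\beta_j-\beta_{j+1}\in\{0,1\}$. The zero set of \eqref{eq:even} is the type A case of \cite{GW23}.
The multiplicity of a zero is the maximal weight of a lattice path in an $i\times(m-i)$ array.

The proof does not require a basis or a character formula for the module. To two highest weights
$\psi,\varphi$ we attach a Cartan operator $\sC_\varphi(u)$ on the irreducible module $L(\psi)$. We
prove a {\it reciprocity law}: $\sC_\varphi(u)$ on $L(\psi)$ and $\sC_\psi(u)$ on $L(\varphi)$ have
the same poles with the same orders (Theorem \ref{thm:rec}). Up to a scalar factor, the $i$-th
Cartan current is $\sC_\varphi(u)$ for one fixed $\varphi$. Hence a question about all irreducible
modules turns into a question about the single module $L(\varphi)$. We construct this module
explicitly, with a basis labelled by the $i$-diagrams.

Several ingredients have known sources. The integral formula for matrix coefficients comes from the
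shuffle algebra approach \cite{Enr00,Neg25}. Operators like $\sC_\varphi(u)$ occur as Cartan parts
of R-matrices and Baxter operators \cite{FH15,GW23}. The module $L(\varphi)$ is a relative of the
modules built from plane partitions with a forbidden box \cite{FJMM12,BM21}, and its construction is
in the spirit of \cite{MY12}. For a cluster-theoretic description of pole orders of R-matrices, see
\cite{CFM26}.

The reciprocity law holds for the Yangian of any simple Lie algebra (Remark \ref{rem:types}), but we
have evaluated the resulting operator only in type A.

\begin{opq}
Find a closed formula for the orders of the poles in the remaining types.\qed
\end{opq}

The paper is organized as follows. Section \ref{sec:Y} contains the preliminaries on the super
Yangian, the integral formula and the definition of diagrams. The main results are stated and proved
in Section \ref{sec:main}. Section \ref{sec:q} treats the quantum affine superalgebra.

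\section{Super Yangian $\YglMN$}\label{sec:Y}

\subsection{Gauss decomposition and $\ell$-weights}
The ground field is $\C$. Let $\kappa=m+n\gge2$, $I=\{1,\dots,\kappa-1\}$ and
$\bar I=\{1,\dots,\kappa\}$. Fix any sequence of signs $s_k=(-1)^{|k|}$, $k\in\bar I$, of which $m$
are positive. The super Yangian is generated by the coefficients of series
$t_{kl}(u)\in\delta_{kl}+u^{-1}\YglMN[[u^{-1}]]$ of parity $|k|+|l|$, subject to
\[
(u-v)[t_{ij}(u),t_{kl}(v)]=(-1)^{|i||j|+|i||k|+|j||k|}
\big(t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u)\big).
\]
The Gauss decomposition $T(u)=F(u)D(u)E(u)$ defines the diagonal entries $d_k(u)$ of $D(u)$ and the
currents $x_j^+(u)=e_{j,j+1}(u)$, $x_j^-(u)=f_{j+1,j}(u)$. We put $h_j(u)=d_j(u)^{-1}d_{j+1}(u)$.
The coefficients of the $d_k(u)$ commute and generate the {\it Gelfand-Tsetlin algebra}. A node
$j\in I$ is {\it odd} if $s_j\ne s_{j+1}$.

For a series $A(u)$ in $u^{-1}$ and a polynomial $f(z)$, write $A[f]$ for the coefficient of $z^{-1}$
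in $f(z)A(z)$. We use the following relations, see \cite{Gow07} for the standard parity sequence and
\cite{Pen16} in general:
\begin{align}
d_k(u)\,x_j^-[f]&=x_j^-\Big[\Big(1-\frac{s_k(\delta_{kj}-\delta_{k,j+1})}{u-z}\Big)f(z)\Big]d_k(u),
\label{eq:dx}\\
\big[x_j^+[f],x_k^-[f']\big]&=-s_{j+1}\delta_{jk}\,h_j[ff'].\label{eq:xx}
\end{align}
Here and below, functions of $u-z$ are expanded in $u^{-1}$, with coefficients polynomial in $z$.

For $\bm\zeta=(\zeta_k(u))_{k\in\bar I}$ with $\zeta_k(u)\in1+u^{-1}\C[[u^{-1}]]$, let $L(\bm\zeta)$
be the irreducible module generated by a vector $v$ with $x_j^+(u)v=0$ and $d_k(u)v=\zeta_k(u)v$. It
is spanned by the monomials in the $x_j^-[f]$ applied to $v$, and it is the direct sum of its weight
spaces. Let $v^*$ be the coefficient of $v$. By irreducibility,
\begin{equation}\label{eq:irr}
y=0\quad\text{if }v^*(Yy)=0\text{ for all monomials $Y$ in the }x_j^+[f].
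\end{equation}
An {\it $\ell$-weight} of a module is a joint eigenvalue of the $d_k(u)$.

We call $\bm\zeta$ {\it rational} if all $\eta_j=\zeta_{j+1}/\zeta_j$ are rational functions. Every
finite-dimensional irreducible module has the form $L(\bm\zeta)$ with $\bm\zeta$ rational, cf.\
\cite{Z96}. Indeed, $x_j^-[f]v=0$ for some $f\ne0$, and then $f\eta_j$ is a polynomial by
\eqref{eq:xx}.

\subsection{Symmetric form of the currents}
Put $\rho_j=(s_1+\dots+s_j)/2$ and
\[
X_j^+(u)=-s_{j+1}x_j^+(u-\rho_j),\qquad X_j^-(u)=x_j^-(u-\rho_j),\qquad H_j(u)=h_j(u-\rho_j).
\]
Let $c_{jj}=s_j+s_{j+1}$, $c_{j,j+1}=c_{j+1,j}=-s_{j+1}$, and $c_{jk}=0$ otherwise. Let
$\eps_{jk}=-1$ if $j$ and $k$ are both odd, and $\eps_{jk}=1$ otherwise. With
$g_{jk}(w)=(w+c_{jk}/2)/(w-c_{jk}/2)$, relations \eqref{eq:dx} and \eqref{eq:xx} give
\begin{equation}\label{eq:R}
\begin{gathered}
H_j(u)X_k^-[f]=X_k^-[g_{jk}(u-z)f(z)]\,H_j(u),\\
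X_j^+[f]X_k^-[f']-\eps_{jk}X_k^-[f']X_j^+[f]=\delta_{jk}H_j[ff'].
\end{gathered}
\end{equation}
Note that $g_{jk}=g_{kj}$, $g_{jk}(w)g_{jk}(-w)=1$ and $g_{jj}(0)=-\eps_{jj}$.

Let $\fR$ be the group of tuples $\psi=(\psi_j(u))_{j\in I}$ of rational functions equal to $1$ at
infinity. If $\psi_j(u)=\eta_j(u-\rho_j)$, then $H_j(u)v=\psi_j(u)v$, and we also write $L(\psi)$ for
$L(\bm\zeta)$. Every $\psi\in\fR$ arises in this way.

\subsection{Matrix coefficients}
For $\bi,\bj\in I^r$ and polynomials $f,P$ in $r$ variables, define $X_\bi^-[f]$ and $X_\bj^+[P]$ by
linearity from
\[
X_\bi^-\Big[\prod_kf_k(z_k)\Big]=X_{i_1}^-[f_1]\cdots X_{i_r}^-[f_r],\qquad
X_\bj^+\Big[\prod_kP_k(z_k)\Big]=X_{j_r}^+[P_r]\cdots X_{j_1}^+[P_1].
\]
We call $i_k$ the {\it color} of $z_k$. Set
\begin{equation}\label{eq:G}
G_\bi^{\bj,P}=\sum_\pi\omega_\pi\,P(z_{\pi^{-1}(1)},\dots,z_{\pi^{-1}(r)}),\qquad
\omega_\pi=\prod_{\substack{k<l\\ \pi(k)<\pi(l)}}g_{i_ki_l}(z_k-z_l)
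\prod_{\substack{k<l\\ \pi(k)>\pi(l)}}\eps_{i_ki_l},
\end{equation}
where $\pi$ runs over the permutations with $j_{\pi(k)}=i_k$ for all $k$.

The symbol $\oint$ denotes the integral against $dz_1\cdots dz_r/(2\pi\sqrt{-1})^r$ over circles
$|z_k|=R_k$ with $R_1>\dots>R_r$. Here $R_r$ and the differences $R_k-R_{k+1}$ are large enough that
the integral does not depend on them.

\begin{lem}\label{lem:pairing}
Let $y$ be a vector with $H_j(u)y=\psi_j(u)y$ for all $j$, where $\psi\in\fR$. Let
$P=\prod_kP_k(z_k)$ and suppose that $X_{j_k}^+[P_k]y=0$ for all $k$. Then
\[
X_\bj^+[P]\,X_\bi^-[f]\,y=\Big(\oint f\,G_\bi^{\bj,P}\prod_k\psi_{i_k}(z_k)\Big)\,y.
\]
In particular, this holds for the highest vector $y=v$ of $L(\psi)$ and all $P$.
\end{lem}
\begin{proof}
Move $X_{j_1}^+[P_1]$ to the right by \eqref{eq:R}. We get a sum over the $k$ with $i_k=j_1$. In the
$k$-th term there is a sign $\prod_{l<k}\eps_{i_li_k}$, and the $k$-th factor is replaced by a
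coefficient of $H_{i_k}(z_k)$. Moving this series to $y$ multiplies $f$ by
$P_1(z_k)\psi_{i_k}(z_k)\prod_{l>k}g_{i_ki_l}(z_k-z_l)$. Taking the coefficient of $z_k^{-1}$ means
integrating over the $k$-th circle, and it leaves a polynomial in the other variables. Now iterate,
and let $\pi(k)$ be the step at which $z_k$ is removed.
\end{proof}

\begin{lem}\label{lem:basic}
Let $\psi\in\fR$.
\begin{enumerate}
\item The weight spaces of $L(\psi)$ are finite-dimensional.
\item Fix a weight space, and let $p$ be a polynomial which is symmetric in the variables of each
color. Then $X_\bi^-[f]v\mapsto X_\bi^-[pf]v$ is a well-defined operator on this space, and
$v^*(X_\bj^+[P]\,py)=v^*(X_\bj^+[pP]\,y)$.
\item Write $g_{jk}=g'/g''$ in lowest terms. Then on $L(\psi)$
\[
X^-_{(j,k)}[g''(z_1-z_2)f(z_1,z_2)]=\eps_{jk}X^-_{(k,j)}[g'(z_2-z_1)f(z_2,z_1)].
\]
\end{enumerate}
\end{lem}
\begin{proof}
We use \eqref{eq:irr} and Lemma \ref{lem:pairing}.

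(1) Compute the integral by residues in $z_r,z_{r-1},\dots,z_1$. The result is a combination of
Taylor coefficients of $f$ at finitely many points. The points and the orders of the derivatives are
bounded independently of $f$ and $P$. Hence $X_\bi^-[f]v=0$ for $f$ in a subspace of finite
codimension.

(2) This follows from $pG_\bi^{\bj,P}=G_\bi^{\bj,pP}$.

(3) Term by term,
$G_{(j,k,\dots)}(z_1,z_2,\dots)=\eps_{jk}g_{jk}(z_1-z_2)G_{(k,j,\dots)}(z_2,z_1,\dots)$. After
multiplication by $g''(z_1-z_2)$ there is no pole of the form $z_1-z_2=\mathrm{const}$, so the first
two circles can be interchanged.
\end{proof}

For $\varphi\in\fR$, Lemma \ref{lem:basic}(2) allows us to define the {\it Cartan operator}
$\sC_\varphi(u)$ on $L(\psi)$ by
\begin{equation}\label{eq:C}
\sC_\varphi(u)\,X_\bi^-[f]v=X_\bi^-\Big[f\prod_k\varphi_{i_k}(u-z_k)\Big]v.
\end{equation}
Computing by residues as above, we see that its matrix coefficients are rational in $u$. Clearly
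$\sC_{\varphi\varphi'}=\sC_\varphi\sC_{\varphi'}$, and by \eqref{eq:R}
\begin{equation}\label{eq:HC}
H_i(u)=\psi_i(u)\,\sC_{g_i}(u),\qquad\text{where } g_i=(g_{ij})_{j\in I}\in\fR.
\end{equation}

\subsection{Poles of the currents}
For a rational function $F$, let $\pol_aF$ be the order of its pole at $a$; it is negative if
$F(a)=0$. The {\it order of the pole} of a current on $L(\bm\zeta)$ at $a$ is the least $N\gge0$ such
that $\pol_aF\lle N$ for all its matrix coefficients $F$.

\begin{lem}\label{lem:same}
Let $\bm\zeta$ be rational. The matrix coefficients of $h_i(u)$, $x_i^+(u)$, $x_i^-(u)$ on
$L(\bm\zeta)$ are rational, and the three currents have poles of the same order at each $a\in\C$.
\end{lem}
\begin{proof}
By \eqref{eq:R}, the supercommutator of $X_j^\mp[f]$ with $X_i^\pm(u)$ is, up to sign, $\delta_{ij}$
times the part of $f(u)H_i(u)$ which vanishes at infinity. In $X_i^+(u)X_\bi^-[f]v$ move $X_i^+(u)$
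to the right, where it kills $v$. In $v^*(X_\bj^+[P]X_i^-(u)y)$ move $X_i^-(u)$ to the left, where
$v^*$ kills it. This shows that the matrix coefficients of $X_i^\pm(u)$ are rational, with poles
bounded by those of $H_i(u)$. The opposite bound follows by taking $j=i$ and $f=1$.
\end{proof}

We denote this common order by $N_i(a)$. If $L(\bm\zeta)$ is finite-dimensional, then
$D_i(u)=\prod_a(u-a)^{N_i(a)}$ is the least common denominator of each of the three currents.

\begin{lem}\label{lem:tame}
Let $\bm\zeta$ be rational. The module $L(\bm\zeta)$ is tame if and only if $N_i(a)\lle1$ for all
$i$ and $a$.
\end{lem}
\begin{proof}
If all poles are simple, then $x_j^-[f]=\sum_af(a)\Res_ax_j^-(u)$. By \eqref{eq:dx} each residue
preserves the set of joint eigenvectors of the $d_k(u)$, so these vectors span the module.
Conversely, suppose that the module is tame. Let $y$ be an eigenvector and let $\lambda(f)$ be the
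projection of $x_j^-[f]y$ to an eigenspace. The coefficient of $u^{-2}$ in \eqref{eq:dx} with $k=j$
gives $\lambda(zf)=a\lambda(f)$ for a constant $a$. Thus this component of $x_j^-(u)y$ equals
$\lambda(1)/(u-a)$.
\end{proof}

\subsection{Diagrams}\label{sec:diagrams}
Fix $i\in I$. We regard $k\in\bar I$ as a {\it bond} of sign $s_k$ which joins the nodes $k-1$ and
$k$. Its {\it inner} end is the one closer to $i$, and the other end is {\it outer}. An
{\it $i$-diagram} is a family $B=(B_j)_{0\lle j\lle\kappa}$ of finite subsets of $\Z$ such that:
\begin{enumerate}
\item[(D1)] $B_0=B_\kappa=\varnothing$, $0\in B_i$, and each nonempty $B_j$ is an interval containing
$0$;
\item[(D2)] if the bond $k$ has inner end $j$ and outer end $j'$, then $B_{j'}\subset B_j$, and
$t+s_k\in B_{j'}$ whenever $t\in B_j$ and $s_kt<0$.
\end{enumerate}
We identify $B$ with the set of {\it boxes} $(j,t)$, $t\in B_j$, and call $j$ the color of $(j,t)$.

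Apart from the boundary conditions, (D1) and (D2) say that a box requires certain other boxes, with
lexicographically smaller $(|t|,|j-i|)$. Hence diagrams are closed under unions and intersections.
They are the finite nonempty lower sets of a poset $(\Gamma_i,\preccurlyeq)$, where $\Gamma_i$ is the
union of all $i$-diagrams. Its least element is $o=(i,0)$. A box $b\notin B$ is {\it addable} if
$B+b:=B\cup\{b\}$ is a diagram. A box $b\in B$ is {\it removable} if $B-b:=B\setminus\{b\}$ is a
diagram. Note that $o$ is never removable.

Put $\sigma_j=s_{j+1}+\dots+s_i$ for $j<i$ and $\sigma_j=0$ for $j\gge i$, and define
\begin{equation}\label{eq:etaB}
\eta_B(u)=\prod_{(j,t)\in B}\eta_j(u-t+\sigma_j).
\end{equation}
In the symmetric normalization, let $\tau_j$ be half the sum of the signs of the bonds between $i$
and $j$. We place the box $b=(j,t)$ at the point $w_b=t-\tau_j$. Since
$\sigma_j=\tau_j+\rho_i-\rho_j$, we have
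\begin{equation}\label{eq:psiB}
\psi_B(u):=\prod_{b=(j,t)\in B}\psi_j(u-w_b)=\eta_B(u-\rho_i).
\end{equation}

\section{Main results for super Yangian}\label{sec:main}

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $\bm\zeta$ be rational and $i\in I$. The $\C[u]$-submodule of $\C(u)$ spanned by the matrix
coefficients of $h_i(u)$ on $L(\bm\zeta)$ equals $\sum_B\C[u]\,\eta_B(u)$, where $B$ runs over the
$i$-diagrams. Consequently, the currents $x_i^\pm(u)$ and $h_i(u)$ have at $a\in\C$ a pole of order
\[
N_i(a)=\max\big\{0,\ \max_B\ \pol_a\eta_B\big\}.
\]
If $L(\bm\zeta)$ is finite-dimensional, then $D_i(u)$ is the least common multiple of the
denominators of the $\eta_B(u)$.
\end{thm}

\begin{thm}\label{thm:weights}
Suppose that $L(\bm\zeta)$ is finite-dimensional and $N_i(a)>0$. Then it has an $\ell$-weight
$\bm\mu$ with $\pol_a(\mu_{i+1}/\mu_i)=N_i(a)$.
\end{thm}

For $\psi,\varphi\in\fR$, let $\cD(\psi,\varphi)\subset\C(u)$ be the $\C[u]$-module spanned by the
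matrix coefficients of $\sC_\varphi(u)$ on $L(\psi)$.

\begin{thm}[Reciprocity]\label{thm:rec}
For all $\psi,\varphi\in\fR$ we have $\cD(\psi,\varphi)=\cD(\varphi,\psi)$.
\end{thm}

The first two theorems depend on the third, so we start with it. Corollaries and examples are given
in Section \ref{sec:cor}.

\subsection{Proof of Theorem \ref{thm:rec}}
Let $\cM_\bi$ be the $\C[z_1,\dots,z_r]$-module spanned by the functions $G_\bi^{\bj,P}$ for all
$\bj$ and $P$. For the empty sequence, $\cM_\varnothing=\C$.

\begin{lem}\label{lem:M}
Let $F\in\cM_\bi$.
\begin{enumerate}
\item The coefficients of the Laurent expansion of $F$ at $z_p=\infty$ belong to $\cM_{\bi'}$, where
$\bi'$ is obtained from $\bi$ by deleting $i_p$.
\item $F(u-z_r,\dots,u-z_1)\in\cM_{(i_r,\dots,i_1)}[u]$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $F=G_\bi^{\bj,P}$.

(1) Consider the terms of \eqref{eq:G} with a fixed value $\pi(p)=p'$. For $k\ne p$ put
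$\gamma_k=\eps_{i_pi_k}g_{i_pi_k}(z_p-z_k)$. Since $g_{jk}(w)g_{jk}(-w)=1$, the product of the factors
of $\omega_\pi$ which involve the index $p$ equals
\[
\prod_{k\ne p}\eps_{i_pi_k}\ \prod_{k<p}\gamma_k^{-1}\ \prod_{\pi(k)>p'}\gamma_k .
\]
The first two products do not depend on $\pi$. The third one is
$\prod_{l>p'}\eps_{i_pj_l}g_{i_pj_l}(z_p-z_{\pi^{-1}(l)})$. It is a fixed function of $z_p$ and of the
arguments of $P$, so it can be absorbed into $P$. All three products have polynomial Laurent
coefficients at $z_p=\infty$. The remaining factors form the function $\omega_{\pi'}$ for the
sequences with $i_p$ and $j_{p'}$ deleted.

(2) Since $g_{jk}=g_{kj}$, the substitution turns $\omega_\pi$ into the function $\omega_{\pi'}$ for
the reversed sequences, where $\pi'(k)=r+1-\pi(r+1-k)$.
\end{proof}

Let $R$ exceed all $|c_{jk}|$ and the moduli of all poles of the $\psi_j$ and $\varphi_j$. Let $|u|$
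be large. For $F\in\cM_\bi[u]$ with $\bi\in I^r$, and for $0\lle p\lle r$, set
\[
J_p(F)=\frac1{(2\pi\sqrt{-1})^r}\int F\,\prod_{k=1}^r\psi_{i_k}(z_k)\varphi_{i_k}(u-z_k)\,dz_k,
\]
where the contours are
\[
|z_k-u|=kR\quad(k\lle p),\qquad\qquad |z_k|=(r+1-k)R\quad(k>p).
\]
The integral does not change if we enlarge the gaps between consecutive radii.

Let $\mathcal A_r$ be the $\C[u]$-span of the integrals $J_0(F)$ for all $\bi$ of length at most $r$.
Let $\mathcal B_r$ be the corresponding span of the integrals in which all contours are centered at
$u$. By \eqref{eq:irr}, \eqref{eq:C} and Lemma \ref{lem:pairing},
\[
\bigcup_r\mathcal A_r=\cD(\psi,\varphi).
\]
Substituting $z_k\mapsto u-z_{r+1-k}$ and using Lemma \ref{lem:M}(2), we get in the same way
\[
\bigcup_r\mathcal B_r=\cD(\varphi,\psi).
\]

Let $1\lle p\lle r$, and fix all variables except $z_p$ on their contours. As a function of $z_p$,
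the integrand has poles of two kinds. The poles of $\psi_{i_p}(z_p)$ and the poles near $z_l$ for
$l>p$ lie inside the circle $|z_p|=(r+1-p)R$. The poles of $\varphi_{i_p}(u-z_p)$ and the poles near
$z_k$ for $k<p$ lie inside the circle $|z_p-u|=pR$. The two discs are disjoint. Hence the sum of the
integrals over the two circles is the coefficient of $z_p^{-1}$ at infinity. The Laurent coefficients
of $\psi_{i_p}(z_p)\varphi_{i_p}(u-z_p)$ at $z_p=\infty$ are polynomials in $u$. Therefore Lemma
\ref{lem:M}(1) gives
\begin{equation}\label{eq:step}
J_{p-1}(F)+J_p(F)=J_{p-1}(F')\qquad\text{for some }F'\in\cM_{\bi'}[u].
\end{equation}

We claim that for sequences of length at most $r$, every $J_p(F)$ lies in
$\mathcal A_r\cap\mathcal B_r$. This is clear for $r=0$. By induction, the right side of
\eqref{eq:step} lies in $\mathcal A_{r-1}\cap\mathcal B_{r-1}$. Modulo this module, $J_p(F)$ is thus
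congruent both to $\pm J_0(F)\in\mathcal A_r$ and to $\pm J_r(F)\in\mathcal B_r$, which proves the
claim. It follows that $\mathcal A_r=\mathcal B_r$ for all $r$.\qed

\subsection{Proof of Theorem \ref{thm:main}}
Fix $i$. In view of \eqref{eq:HC} and Theorem \ref{thm:rec}, we need to describe the module $L(g_i)$.
For an $i$-diagram $B$ and $j\in I$ put
\[
\Phi_j^B(u)=\prod_{b=(k,t)\in B}g_{jk}(u-w_b).
\]
In particular, $\Phi_j^{\{o\}}=g_{ij}$.

\begin{lem}\label{lem:poles}
All poles of $\Phi_j^B$ are simple. They are exactly the points $w_b$, where $b$ is an addable or a
removable box of color $j$.
\end{lem}
\begin{proof}
We write $[\,\cdot\,]$ for the truth value of a statement. For $t\ne0$ put $t^\pm=t\pm\sgn t$. Call
$t\in B_j$ a {\it tip} if $t\ne0$ and $t^+\notin B_j$, or if $B_j=\{t\}$.

Consider a bond of sign $s$ with inner end $j$ and outer end $j'$, and let $E=B_j\setminus B_{j'}$.
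We claim that for $t\in E$:
\begin{enumerate}
\item[(a)] $t+s\notin E$ if and only if $t$ is a tip of $B_j$;
\item[(b)] $t-s\notin E$ if and only if $B_{j'}\cup\{t\}$ is an interval containing $0$.
\end{enumerate}
If $st>0$, then $t+s=t^+\notin B_{j'}$ and $t-s=t^-\in B_j$, and both claims follow. If $st<0$, then
(D2) gives $t^-\in B_{j'}$ and $t^+\notin B_j$, so all four conditions hold. If $t=0$, then
$B_{j'}=\varnothing$, and $-s\notin B_j$ by (D2); again both claims follow.

Put $y=u+\tau_j$, so that the box $(j,t)$ lies at $y=t$. Let $e(t)$ be the order of the pole of
$\Phi_j^B$ at $y=t$.

{\it The case $j\ne i$.} The node $j$ is the outer end of a bond of sign $s'$ and the inner end of a
bond of sign $s''$. Let $E'$ and $E''$ be the corresponding sets; they are disjoint. A box with second
coordinate $t$ contributes to $\Phi_j^B$ the factor
\[
\frac{y-t-s'}{y-t},\qquad\frac{y-t+s''}{y-t-s'},\qquad\frac{y-t}{y-t+s''},
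\]
if its color is the inner neighbor of $j$, $j$ itself, or the outer neighbor of $j$, respectively.
Hence
\[
\Phi_j^B=\prod_{t\in E'}\frac{y-t-s'}{y-t}\prod_{t\in E''}\frac{y-t+s''}{y-t},\qquad
e(t)=[t\in E']+[t\in E'']-[t-s'\in E']-[t+s''\in E''].
\]
Thus $e(t)\lle1$, with equality if and only if $t\in E'\cup E''$, $t-s'\notin E'$ and
$t+s''\notin E''$. Note that an addable box has $t\in E'$ and a removable box has $t\in E''$.

Let $t\in E'$. By (b), the condition $t-s'\notin E'$ says that adding $(j,t)$ preserves (D1). Given
this, $t+s''\in E''$ holds exactly when $s''t<0$ and $t^-$ is missing at the outer neighbor. This is
the case in which adding $(j,t)$ violates (D2). So $e(t)=1$ if and only if $(j,t)$ is addable.

Let $t\in E''$. By (a), the condition $t+s''\notin E''$ says that removing $(j,t)$ preserves (D1).
Given this, $t-s'\in E'$ holds exactly when $s't\lle0$ and $t-s'$ is present at the inner neighbor.
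This is the case in which removing $(j,t)$ violates (D2). So $e(t)=1$ if and only if $(j,t)$ is
removable.

{\it The case $j=i$.} Now $i$ is the inner end of the bonds $k=i,i+1$, with sets $E_k$. Let $B_i$ be
the interval from $-p$ to $p'$. Using $g_{ii}(w)=(w+s_i)(w+s_{i+1})/(w^2-1)$, we get
\[
\Phi_i^B=\frac{(y+p)(y-p')}{(y+p+1)(y-p'-1)}\prod_{k=i,i+1}\ \prod_{t\in E_k}\frac{y-t+s_k}{y-t}.
\]
The $k$-th product contributes $e_k(t)=[t\in E_k]-[t+s_k\in E_k]$ to $e(t)$.

Let $t\notin B_i$. Then $e(t)\lle1$, with equality if and only if $t\in\{-p-1,p'+1\}$ and
$t+s_k\notin E_k$ for both $k$. As above, this says that $(i,t)$ is addable.

Let $t\in B_i$. By (a), $e_k(t)=1$ if and only if $t$ is a tip and $t\in E_k$. So there is no pole
unless $t$ is a tip. For a tip $t\ne0$ the first fraction has a simple zero. Hence $e(t)\lle1$, with
equality if and only if $t\in E_i\cap E_{i+1}$, which says that $(i,t)$ is removable. If $t=0$ is a
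tip, then the first fraction has a double zero and there is no pole.
\end{proof}

\begin{prop}\label{prop:W}
The module $L(g_i)$ is spanned by nonzero vectors $\xi_B$, labelled by the $i$-diagrams, such that
$\xi_{\{o\}}=v$ and
\[
X_j^-[f]\xi_B=\sum_{b\ \mathrm{addable}}f(w_b)\,\sE^-_{B,b}\,\xi_{B+b},\qquad
X_j^+[f]\xi_B=\sum_{b\ \mathrm{removable}}f(w_b)\,\sE^+_{B,b}\,\xi_{B-b}.
\]
Here $b$ has color $j$, and the constants satisfy
$\sE^-_{B,b}\,\sE^+_{B+b,b}=\Res_{w_b}\Phi_j^B\ne0$.
\end{prop}
\begin{proof}
We use induction on $r$. Suppose that $\xi_B$ has been defined for $|B|\lle r$, that the formula for
$X^+$ holds for $|B|\lle r$, and that the formula for $X^-$ and the identity for the constants hold
for $|B|<r$. For $r=1$ there is nothing to check. By \eqref{eq:R} we have
$H_j(u)\xi_B=\Phi_j^B(u)\xi_B$ for $|B|\lle r$.

Let $|B|=r$. By \eqref{eq:R} and Lemma \ref{lem:poles},
\begin{align*}
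X_k^+[f']X_j^-[f]\xi_B={}&\delta_{jk}\sum_bf(w_b)f'(w_b)\Res_{w_b}\Phi_j^B\ \xi_B\\
&+\eps_{jk}\sum_{b',\,b}f'(w_{b'})f(w_b)\,\sE^+_{B,b'}\,\sE^-_{B-b',b}\ \xi_{B-b'+b}.
\end{align*}
In the first sum $b$ is an addable or a removable box of color $j$. In the second sum $b'$ is
removable of color $k$, and $b$ is a box of color $j$ addable to $B-b'$. For removable $b$ we have
\[
\Res_{w_b}\Phi_j^B=g_{jj}(0)\Res_{w_b}\Phi_j^{B-b}=-\eps_{jj}\,\sE^+_{B,b}\,\sE^-_{B-b,b}.
\]
Hence the terms with $b=b'$ cancel the terms of the first sum with removable $b$. In all other terms
of the second sum, $b$ is addable to $B$ and $b'$ is removable from $B+b$, because diagrams are closed
under unions.

So the result depends on $f$ only through the values $f(w_b)$ at the addable boxes. By \eqref{eq:irr}
there are vectors $y_{B,b}$ such that $X_j^-[f]\xi_B=\sum_bf(w_b)y_{B,b}$. Moreover,
\begin{equation}\label{eq:y}
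X_k^+[f']\,y_{B,b}=\delta_{jk}f'(w_b)\Res_{w_b}\Phi_j^B\ \xi_B
+\sum_{b'\ne b}f'(w_{b'})\,\gamma_{b'}\,\xi_{B+b-b'},
\end{equation}
where the $\gamma_{b'}$ are constants and $b'$ runs over the boxes of color $k$ removable from $B+b$.
Distinct boxes of one color lie at distinct points. Choosing $f'$ by interpolation, we see that
$y_{B,b}\ne0$.

It remains to show that, for a diagram $C$ with $r+1$ boxes, the vectors $y_{C-b,b}$ are proportional
to each other. Let $b\ne b'$ be removable from $C$, of colors $j$ and $k$. Then $A=C-b-b'$ is a
diagram, and $b$ is addable both to $A$ and to $A+b'$. By Lemma \ref{lem:poles}, the ratio
$\Phi_j^{A+b'}/\Phi_j^A=g_{jk}(u-w_{b'})$ is finite and nonzero at $w_b$. Apply Lemma
\ref{lem:basic}(3) to $\xi_A$, with $f$ equal to $1$ at $(w_b,w_{b'})$ and to $0$ at the finitely many
other points which occur. We obtain
\[
\sE^-_{A,b'}\,y_{C-b,b}=\eps_{jk}\,g_{jk}(w_b-w_{b'})\,\sE^-_{A,b}\,y_{C-b',b'},
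\]
with nonzero coefficients on both sides. Let $\xi_C$ be any of the vectors $y_{C-b,b}$. Then
\eqref{eq:y} completes the inductive step. The vectors $\xi_B$ span the module, since their span
contains $v$ and is stable under all $X_j^-[f]$.
\end{proof}

Now we prove Theorem \ref{thm:main}. By \eqref{eq:C} and Proposition \ref{prop:W}, the operator
$\sC_\psi(u)$ acts on $L(g_i)$ by
\[
\sC_\psi(u)\xi_B=\prod_{b=(j,t)\in B\setminus\{o\}}\psi_j(u-w_b)\ \xi_B
=\frac{\psi_B(u)}{\psi_i(u)}\,\xi_B.
\]
By \eqref{eq:HC} and Theorem \ref{thm:rec}, the matrix coefficients of $H_i(u)$ on $L(\psi)$ therefore
span
\[
\psi_i(u)\,\cD(\psi,g_i)=\psi_i(u)\,\cD(g_i,\psi)=\sum_B\C[u]\,\psi_B(u).
\]
The theorem follows from \eqref{eq:psiB} and Lemma \ref{lem:same}.\qed

\begin{rem}\label{rem:types}
Lemmas \ref{lem:pairing}, \ref{lem:basic}, \ref{lem:same} and Theorem \ref{thm:rec} use only
\eqref{eq:irr}, \eqref{eq:R} and the symmetry of the matrix $(c_{jk})$. They hold verbatim for the
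Yangian of any simple Lie algebra, where $(c_{jk})$ is a multiple of the symmetrized Cartan matrix. So
in every type the $i$-th currents on $L(\psi)$ have the same poles, with the same orders, as the
operator $\psi_i(u)\sC_\psi(u)$ on the fixed module $L(g_i)$.\qed
\end{rem}

\subsection{Proof of Theorem \ref{thm:weights}}
Let $N=N_i(a)$, and let $K$ be the coefficient of $(u-a)^{-N}$ in $h_i(u)$. It lies in the image of
the Gelfand-Tsetlin algebra, so it suffices to show that $K$ is not nilpotent. Now $K^e$ is the
coefficient of $(u-a)^{-eN}$ in $h_i(u)^e$, and $H_i(u)^e=\psi_i(u)^e\,\sC_{g_i^e}(u)$. By Theorems
\ref{thm:main} and \ref{thm:rec}, it is enough to prove that
\begin{equation}\label{eq:power}
(\psi_B/\psi_i)^e\in\cD(g_i^e,\psi)\qquad\text{for all $i$-diagrams $B$ and all }e\gge1.
\end{equation}

Let $V=L(g_i^e)$. By Lemma \ref{lem:basic}(2), each weight space of $V$ is a direct sum of generalized
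eigenspaces $V_M$ of the color-symmetric polynomials. They are labelled by multisets $M$ of pairs
$(j,w)\in I\times\C$. If $p$ is the $k$-th power sum of the variables of color $j$, then the same lemma
gives
\[
\big[p,X_{j'}^\mp[f]\big]=\pm\delta_{jj'}X_j^\mp[z^kf].
\]
Suppose that $f$ vanishes to high order at all points other than $w$ of a sufficiently large finite
set. We then say that $f$ is {\it localized at $w$}. Since the currents are rational, for such $f$ the
operator $X_j^\mp[f]$ maps $V_M$ to $V_{M\pm(j,w)}$. In particular, $X_j^+[f]V_M=0$ if
$(j,w)\notin M$.

Let $M(B)$ contain $(j,w_b)$ with multiplicity $e$ for each box $b=(j,t)\in B\setminus\{o\}$. We show
by induction on $|B|$ that $V_{M(B)}\ne0$. This implies \eqref{eq:power}, because $\sC_\psi(u)$ acts
by $(\psi_B/\psi_i)^e$ on an eigenvector in $V_{M(B)}$.

Let $y\in V_{M(B)}$ be an eigenvector, so that $H_k(u)y=\Phi_k^B(u)^ey$ for all $k$. Let $b$ be an
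addable box of color $j$, and put $w=w_b$. By Lemma \ref{lem:poles}, $(\Phi_j^B)^e$ has a pole of order
exactly $e$ at $w$. For $1\lle l\lle e$, choose polynomials $f_l$ and $P_l$ which are localized at $w$
and agree there to high order with $(z-w)^{e-l}$ and $(z-w)^{l-1}$, respectively. Since
$(j,w)\notin M(B)$, we have $X_j^+[P_l]y=0$. Hence Lemma \ref{lem:pairing} applies, with
$\bi=\bj=(j,\dots,j)$, $f=\prod_lf_l(z_l)$ and $P=\prod_lP_l(z_l)$.

Only the residue at $(w,\dots,w)$ contributes to the integral. The functions $\omega_\pi$ are regular
at this point. Since $g_{jj}(0)=-\eps_{jj}$, their values there are $\sgn\pi$ times a common sign. So
the part of lowest degree of the integrand is a nonzero multiple of
\[
\sum_\pi\sgn\pi\,\prod_{l=1}^e(z_l-w)^{\pi(l)-1-l}.
\]
It has total degree $-e$, so the higher terms have no residue, and its own residue is $1$. Therefore
$X_\bi^-[f]y$ is a nonzero vector of $V_{M(B+b)}$.\qed

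\subsection{Corollaries and examples}\label{sec:cor}
Theorem \ref{thm:main} is equivalent to a finite matching problem. Fix $i$ and $a$. If
$\eta_j(u-t+\sigma_j)$ has a pole (resp.\ a zero) of order $k$ at $u=a$, put $k$ {\it poles} (resp.\
$k$ {\it zeros}) on the box $(j,t)\in\Gamma_i$. There are finitely many of each. A pole on $b$ may be
matched with a zero on $b'$ if $b'\preccurlyeq b$.

\begin{cor}\label{cor:matching}
The order $N_i(a)$ is the number of poles left unmatched by a matching of maximal size. In particular,
$x_i^\pm(u)$ is regular at $a$ if and only if all poles can be matched with distinct zeros.
\end{cor}
\begin{proof}
By the defect form of Hall's theorem, this number is the maximum, over all sets $S$ of poles, of $|S|$
minus the number of zeros in the lower set generated by $S$. We may enlarge $S$ to the set of all poles
in that lower set. Hence the number equals $\max\{0,\max_B\pol_a\eta_B\}$.
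\end{proof}

\begin{eg}
For $\gl_{1|1}$ the only diagram is $\{o\}$, so $D_1(u)$ is the denominator of $\zeta_2/\zeta_1$. With
Lemma \ref{lem:tame} this recovers the criterion of \cite[Section 3.4]{Lu21}.

For $\gl_{2|1}$ with signs $(+,+,-)$, a finite-dimensional module has $\eta_1=P(u)/P(u+1)$, where $P$
is monic, and $\eta_2$ is rational with monic denominator $Q$. The $1$-diagrams have
$B_1=\{0,\dots,p\}$ and $B_2\subset\{0\}$. Hence $D_1(u)=P(u+1)Q(u)$. There are three $2$-diagrams, and
$D_2(u)$ is the least common denominator of
\[
\eta_2(u),\qquad\eta_2(u)\frac{P(u+1)}{P(u+2)},\qquad\eta_2(u)\,\eta_2(u+1)\frac{P(u+1)}{P(u+2)}.
\]
For instance, let $P=1$ and $\eta_2=(u-c)/u$ with $c\ne0$. Then $D_2=u(u+1)$, except that $D_2=u$ for
$c=-1$. Thus in the super case even the set of poles depends on cancellations between different factors
of the highest weight.\qed
\end{eg}

\begin{cor}\label{cor:even}
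Let $n=0$ and $\zeta_j(u)/\zeta_{j+1}(u)=P_j(u+1)/P_j(u)$ with monic polynomials $P_j$. Then $D_i(u)$ is
given by \eqref{eq:even}. Moreover, $\max_{i,a}N_i(a)$ is the least $k$ such that $(P_j)_{j\in I}$ is
a product of $k$ tuples of Drinfeld polynomials of tame modules.
\end{cor}
\begin{proof}
If $B_j$ is the interval from $-p_j$ to $p_j'$, then the boxes of color $j$ contribute to $\eta_B$ the
factor
\[
P_j(u-p_j'+\sigma_j)/P_j(u+1+p_j+\sigma_j).
\]
Put $p_j=0$ if $B_j$ is empty. By (D2), $p_1=p_{m-1}=0$, and $p_j$ decreases by $0$ or $1$ at each step
away from $i$. This says precisely that $\beta_j=p_j+\sigma_j$ is a sequence as in \eqref{eq:even}.
Hence the denominator of $\eta_B$ divides the right side of \eqref{eq:even}. Conversely, given $\beta$
and $a$, take all $B_j$ with $j\in I$ nonempty, with a common large $p_j'$. Then the numerators do not
vanish at $a$. This proves \eqref{eq:even}.

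For the second statement, consider the multiset of pairs $(j,x)$, where $x$ is a root of $P_j$ in a
fixed coset of $\Z$. Put $(j,x)\prec(j',x')$ if both $x'-x$ and $x'+j'-x-j$ are positive. Two pairs with
$j\lle j'$ are incomparable if and only if $0\lle x-x'\lle j'-j$. So the antichains are exactly the
subsets which lie on a path $\{(j,a+1+\beta_j)\}_{j\in I}$ for some $i$, $a$ and $\beta$. By
\eqref{eq:even}, $\max_{i,a}N_i(a)$ is the largest size of an antichain, over all cosets. By
Dilworth's theorem, the roots in each coset split into that many chains. Taking one chain from each
coset gives Drinfeld polynomials with all $N_i(a)\lle1$, and the corresponding module is tame by Lemma
\ref{lem:tame}. Fewer factors do not suffice, since \eqref{eq:even} shows that $N_i(a)$ is subadditive
under products of Drinfeld polynomials.
\end{proof}

The largest size of an antichain is the analogue of the width of a multisegment, introduced in
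\cite{Gur20} for $p$-adic $\mathrm{GL}_n$. Corollary \ref{cor:even} identifies it with the highest order
of a pole.

\section{Quantum affine superalgebra}\label{sec:q}

Let $q\in\C^\times$ not be a root of unity. We use the Drinfeld presentation of
$\mathrm U_q(\widehat\gl_{m|n})$ at level zero, see \cite{Yam99,Tsy20}. It has generators
$X_j^\pm[z^r]$, $r\in\Z$, and Cartan currents $K_j^+(u)$, $K_j^-(u)$, which are series in $u^{-1}$ and
$u$, respectively. Put $g_{jk}(x)=(q^{-c_{jk}}x-1)/(x-q^{-c_{jk}})$. After rescaling the generators,
for Laurent polynomials $f,f'$ we have
\begin{equation}\label{eq:Rq}
\begin{gathered}
K_j^\pm(u)X_k^-[f]=X_k^-[g_{jk}(u/z)f(z)]K_j^\pm(u),\\
X_j^+[f]X_k^-[f']-\eps_{jk}X_k^-[f']X_j^+[f]
=\delta_{jk}\big(\mathrm{CT}(ff'K_j^+)-\mathrm{CT}(ff'K_j^-)\big),
\end{gathered}
\end{equation}
where $\mathrm{CT}$ is the constant term.

Let $\psi=(\psi_j)_{j\in I}$ be a tuple of rational functions, regular at $0$ and $\infty$, with
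$\psi_j(0)\psi_j(\infty)=1$. Let $L(\psi)$ be an irreducible highest weight module such that
$K_j^\pm(u)$ act on the highest vector by the two expansions of $\psi_j(u)$.

\begin{thm}\label{thm:q}
Let $a\in\C^\times$. On $L(\psi)$, the currents $K_i^\pm(u)$ and $\sum_{r\gge0}X_i^\pm[z^r]u^{-r}$ have
rational matrix coefficients, and each of them has at $a$ a pole of order
\[
\max\Big\{0,\ \max_B\ \pol_a\prod_{b=(j,t)\in B}\psi_j\big(uq^{2w_b}\big)\Big\},
\]
where $B$ runs over the $i$-diagrams.
\end{thm}
\begin{proof}
We have $g_{jk}=g_{kj}$, $g_{jk}(x)g_{jk}(1/x)=1$ and $g_{jj}(1)=-\eps_{jj}$. The proof of Theorem
\ref{thm:main} applies with the following changes.

Differences of variables become ratios, and polynomials become Laurent polynomials. By \eqref{eq:Rq},
the circle $|z_k|=R_k$ in Lemma \ref{lem:pairing} is replaced by the boundary of the annulus
$R_k^{-1}\lle|z_k|\lle R_k$, with the measure $dz_k/z_k$. Lemmas \ref{lem:basic} and \ref{lem:same}
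then follow as before. The operator $\sC_\varphi(u)$ multiplies by $\prod_k\varphi_{i_k}(u/z_k)$, and
$\cD(\psi,\varphi)$ is defined as a $\C[u^{\pm1}]$-module.

In the proof of Theorem \ref{thm:rec}, the contours centered at $u$ are the boundaries of annuli
dilated by $|u|$, and the final substitution is $z_k\mapsto u/z_{r+1-k}$. The sum
$J_{p-1}(F)+J_p(F)$ is now given by the residues at $z_p=\infty$ and at $z_p=0$. The proof of Lemma
\ref{lem:M}(1) applies to both expansions, so \eqref{eq:step} holds with $F'\in\cM_{\bi'}[u^{\pm1}]$.

Finally, the map $w\mapsto q^{-2w}$ is injective on $\frac12\Z$, and it takes the divisor of the
rational $g_{jk}$ to that of the trigonometric one. Hence Lemma \ref{lem:poles} and Proposition
\ref{prop:W} hold with the box $b$ placed at $q^{-2w_b}$. The operator $\psi_i(u)\sC_\psi(u)$ then acts
on $\xi_B$ by the product in the statement.
\end{proof}

\end{document}
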